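\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vo}{\mathbf{0}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\begin{document}
\title{Distinct Difference Configurations: A Short Proof of Complete Two-Hop Coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite subset of $\bZ^2$ is a distinct difference configuration if no
non-zero vector occurs twice as a difference of its points. For each
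prime $p\geq5$, Blackburn, Etzion, Martin and Paterson constructed such
a configuration with $p+2$ points, and proved that the sums of two of
its difference vectors fill a $(2p-3)\times(2p-1)$ rectangle centred at
the origin.

We give a shorter proof of their theorem. The original proof needs a
separate combinatorial lemma for vectors on the coordinate axes. Here
every vector is reached by solving one linear congruence and reducing
modulo the periods of the Welch array. We also give brief proofs of
their characterisation of maximal $k$-hop coverage and of their bounds
on the diameter it requires, with a smaller constant in the upper bound.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $D$ be a set of $m$ points of $\bZ^2$, called
\emph{dots}. Its \emph{difference vectors} are the vectors $\vx-\vy$,
where $\vx$ and $\vy$ are distinct dots. When different ordered pairs of
dots always give different vectors, $D$ is a \emph{distinct difference
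configuration}, or $\DD(m)$. Here is a $\DD(7)$:
\begin{equation}
\label{eqn:seven}
\setlength{\arraycolsep}{3pt}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
&&&&\phantom{\bullet}&&\bullet\\ \hline
\bullet&&&&&&\\ \hline
&&\bullet&&&&\\ \hline
&&&\bullet&&&\\ \hline
&\bullet&&&&&\\ \hline
\bullet&&&&&\bullet&\\ \hline
\end{array}
\end{equation}
Every integer vector $(d,e)$ with $|d|\leq4$ and $|e|\leq3$ is a sum of
two difference vectors of this configuration. Our purpose is to explain
as simply as possible why this happens, for the whole family to which
the example belongs.

\subsection{Key Predistribution and Multihop Paths}

The problem comes from a scheme of Blackburn, Etzion, Martin and
Paterson~\cite{BEMP08} for a network with a sensor at each point of the
grid. Each translate of $D$ has its own key, which is held by the
sensors in that translate. A sensor therefore stores $m$ keys, and has a
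key in common with another sensor exactly when their positions differ by
a difference vector. A message relayed securely in at most $k$ hops is
displaced by a sum of at most $k$ difference vectors. The number
$C_k(D)$ of non-zero vectors obtained in this way is the \emph{$k$-hop
coverage} of $D$. The coverage is \emph{complete} on a region about the
origin if every vector of the region is such a sum.

The same authors studied these notions in~\cite{BEMP10}. By adding three
dots to one period of the Welch array~\cite{GoTa84}, they obtained a
$\DD(p+2)$ with complete two-hop coverage on a rectangle with $2p-3$
rows and $2p-1$ columns, for every prime
$p\geq5$~\cite[Theorem~27]{BEMP10}. Related work deals with
implementing the scheme~\cite{BEMP09} and with configurations in free
groups~\cite{BSS}. We know of no earlier proof of the theorem other than
the original one.

That proof has two parts. Vectors with both coordinates non-zero are
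located in a block of four periods of the array, and five cases are
examined~\cite[Lemma~25]{BEMP10}. Vectors on the axes are handled by a
lemma on sets of integers satisfying five
conditions~\cite[Lemma~26]{BEMP10}, in which unit vectors need a further
counting and parity argument. The five conditions then have to be
verified for each axis.

\subsection{Contributions}

In Section~\ref{sec:complete} we prove the same theorem, for the same
configuration, by one argument that applies on and off the axes. The
construction is due to~\cite{BEMP10}. So are two ideas that we keep:
using a period of the array as one of the hops, and reaching the axes
through difference vectors that have a coordinate equal to $1$. The
simplification comes from noticing that $(1,1)$ remains a difference
vector when it is moved by one period in any of the four directions, and
that we may always replace the target vector by its negative. The vector
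$(1,1)$ can then do for the axes exactly what $(0,0)$ does for the rest
of the rectangle. A single inequality replaces the five cases, the lemma
on sets of integers and the verification of its conditions.

Section~\ref{sec:max} is independent of Section~\ref{sec:complete}. It
treats the other principal result of~\cite{BEMP10}, that the least
diameter of a $\DD(m)$ with maximal $k$-hop coverage has order $m^k$.
The ingredients there are known, and our contribution is only to combine
them into a shorter proof with a better constant.

\section{Complete Two-Hop Coverage in a Rectangle}
\label{sec:complete}

Fix a prime $p\geq5$ and a primitive root $\alpha$ modulo $p$. Put
\[
n=p-1,\quad \va=(p,0),\quad \vb=(0,n),\quad \vu=(1,1),
\]
and let $L=\bZ\va+\bZ\vb$. Intervals are intervals of integers. The
rectangle $S=[0,p-1]\times[0,n-1]$ contains one point from each class of
$\bZ^2$ modulo $L$. We call a vector $(d,e)$ \emph{generic} if
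$p\nmid d$ and $n\nmid e$.

\subsection{The Welch Array}

We position the array so that $\vo$ and $\vu$ are dots.

\begin{definition}
The \emph{Welch array} is the set
\[
\cR=\{(x,y)\in\bZ^2:\alpha^y\equiv1+(\alpha-1)x \bmod p\}.
\]
We write $W=\cR\cap S$.
\end{definition}

The array is invariant under translation by $L$, and $W$ has one dot in
each of the $n$ rows of $S$. For a dot $(x,y)\in\cR$ we have $p\mid x$
if and only if $n\mid y$, and so
\begin{equation}
\label{eqn:closed}
\cR\cap([0,p]\times[0,n])=W\cup\{\va,\vb,\va+\vb\}.
\end{equation}
The next lemma is the standard property of the Welch construction.

\begin{lemma}
\label{lem:welch}
Let $\vv\in\bZ^2\setminus L$. At most one dot $\vy\in W$ satisfies
$\vy+\vv\in\cR$. If $\vv$ is generic, there is such a dot.
\end{lemma}
\begin{IEEEproof}
Let $\vv=(d,e)$. For the dot $\vy$ of $W$ in row $j$, the condition
$\vy+\vv\in\cR$ reads
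\[
\alpha^j(\alpha^e-1)\equiv(\alpha-1)d \bmod p.
\]
As $j$ runs over $[0,n-1]$, the power $\alpha^j$ takes each non-zero
value once. If $\vv$ is generic then $\alpha^e-1$ and $(\alpha-1)d$ are
both non-zero modulo $p$, and there is one solution. Otherwise exactly
one of them is zero, and there is no solution.
\end{IEEEproof}

\subsection{The Configuration}

\begin{construction}
\label{con:B}
Let $\cB=W\cup\{\va,\ \vb,\ \vu+\va+\vb\}$.
\end{construction}

This is the configuration of~\cite[Construction~2]{BEMP10}, translated
by $-(i,j)$ where $\alpha^j\equiv i\equiv(\alpha-1)^{-1}\bmod p$. It
consists of $p+2$ dots of $\cR$, all in $[0,p+1]\times[0,p]$. The
array~\eqref{eqn:seven} is the case $p=5$, $\alpha=2$.

\begin{lemma}
\label{lem:five}
\mbox{}
\begin{enumerate}
\item[(i)] The difference vectors of $\cB$ that lie in $L$ are the eight
non-zero vectors $\lambda\va+\mu\vb$ with $\lambda,\mu\in\{-1,0,1\}$.
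Each occurs once.
\item[(ii)] The vectors $\vu$, $\vu\pm\va$ and $\vu\pm\vb$ are
difference vectors of $\cB$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Two distinct dots of $\cB$ are congruent modulo $L$ exactly when both
lie in $\{\vo,\va,\vb\}$ or both lie in $\{\vu,\vu+\va+\vb\}$. The
differences within these sets are $\pm\va$, $\pm\vb$, $\pm(\va-\vb)$ and
$\pm(\va+\vb)$, which gives~(i). Subtracting the dots of the first set
from those of the second gives~(ii).
\end{IEEEproof}

\begin{lemma}
\label{lem:dd}
The set $\cB$ is a $\DD(p+2)$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\vy$, $\vy+\vv$, $\vz$ and $\vz+\vv$ lie in $\cB$, where
$\vv\neq\vo$ and $\vy\neq\vz$. Both $\vv$ and $\vy-\vz$ occur twice as
difference vectors, so neither lies in $L$, by
Lemma~\ref{lem:five}~(i). Thus $\vy$ and $\vz$ reduce modulo $L$ to two
different dots of $W$, each of which stays in $\cR$ when $\vv$ is added.
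This contradicts Lemma~\ref{lem:welch}.
\end{IEEEproof}

\subsection{Finding the Two Hops}

\begin{theorem}
\label{thm:complete}
For every prime $p\geq5$, the distinct difference configuration $\cB$
has complete two-hop coverage on the $(2p-3)\times(2p-1)$ rectangle
centred at the origin. That is, every $\vv=(d,e)\in\bZ^2$ with
$|d|\leq p-1$ and $|e|\leq n-1$ is a sum of at most two difference
vectors of $\cB$.
\end{theorem}
\begin{IEEEproof}
Let $\vv\neq\vo$. Put $\vt=\vo$ if $de\neq0$, and $\vt=\vu$ if $de=0$.
We may assume that $\vt-\vv$ is generic. This is clear when $de\neq0$.
When $de=0$, the vectors $\vu\pm\vv$ are $(1\pm d,1)$ or $(1,1\pm e)$.
Two integers with sum $2$ cannot both be divisible by $p$, or both by
$n$, so one of $\vu\pm\vv$ is generic; and we are free to replace $\vv$
by $-\vv$.

By Lemma~\ref{lem:welch} there is a dot $\vy\in W$ such that
\[
\vx=\vy+\vt-\vv+\lambda\va+\mu\vb
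\]
lies in $\cR$ for all integers $\lambda$ and $\mu$. We use subscripts
for coordinates. If $d\neq0$, choose $\lambda$ so that
$x_1\in[0,p-1]$; then
\[
|\lambda|p=|(x_1-y_1)+d-t_1|\leq2(p-1)+1<2p.
\]
If $d=0$, take $\lambda=0$; then $x_1=y_1+1\in[1,p]$. Either way
$|\lambda|\leq1$. Choose $\mu$ by the same rule in the second
coordinate, with $e$ and $n$ in place of $d$ and $p$, so that
$|\mu|\leq1$.

Now $\vx\in[0,p]\times[0,n]$, and $\vx\neq(p,n)$ because $d$ or $e$ is
non-zero. Hence $\vx\in\cB$, by~\eqref{eqn:closed}. We have
\[
\vv=(\vy-\vx)+(\vt+\lambda\va+\mu\vb).
\]
The first summand is zero or a difference vector of $\cB$. So is the
second: use Lemma~\ref{lem:five}~(i) if $\vt=\vo$, and
Lemma~\ref{lem:five}~(ii) if $\vt=\vu$, in which case $\lambda\mu=0$.
\end{IEEEproof}

The words `at most two' may be replaced by `exactly two', since
$\vy-\vx=(\vy-\vz)+(\vz-\vx)$ for any dot $\vz$ other than $\vx$
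and~$\vy$.

\begin{example}
Take the configuration~\eqref{eqn:seven}. For $\vv=(4,0)$ the proof
finds $\vy=(1,1)$, $\lambda=1$ and $\vx=(3,2)$, and so
$(4,0)=(-2,-1)+(6,1)$. For $\vv=(0,1)$ it first changes the sign, and
then finds $(0,-1)=(-1,-2)+(1,1)$.
\end{example}

The hypothesis $p\geq5$ enters through the choice of sign, which needs
$n>2$, and it cannot be dropped. When $p=3$ every dot of $\cB$ is
congruent to $\vo$ or $\vu$ modulo $L$, while $(0,1)$ is congruent to
none of $\vo$, $\pm\vu$ and $\pm2\vu$.

\section{Maximal $k$-Hop Coverage}
\label{sec:max}

\subsection{The Connection with $B_{2k}$ Sequences}

Fix $k\geq2$ and let $D=\{\vv_1,\dotsc,\vv_m\}\subseteq\bZ^2$. Define
$\phi\colon\bZ^m\to\bZ^2$ by $\phi(c_1,\dotsc,c_m)=\sum_i c_i\vv_i$, and
let $P_h$ be the set of $m$-tuples of non-negative integers with sum
$h$. The set $D$ is a \emph{$B_h$ sequence} if $\phi$ is injective on
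$P_h$.

Write $X\pm Y=\{x\pm y:x\in X,\ y\in Y\}$, and put $Q=P_k-P_k$. (This is
the set $H_0\cup\dotsb\cup H_k$ of~\cite{BEMP10}.) The sums of at most
$k$ difference vectors form the set $\phi(Q)$, so $C_k(D)\leq|Q|-1$. The
$k$-hop coverage is \emph{maximal} when equality holds, that is, when
$\phi$ is injective on $Q$. As $Q$ contains every difference of two
standard basis vectors, such a set $D$ is automatically a $\DD(m)$. The
following is~\cite[Theorem~11]{BEMP10}, with its proof condensed to an
identity between sumsets.

\begin{theorem}
\label{thm:Bh}
The set $D$ has maximal $k$-hop coverage if and only if it is a $B_{2k}$
sequence.
\end{theorem}
\begin{IEEEproof}
The map $\phi$ is injective on a set $X$ exactly when $X-X$ contains no
non-zero element of its kernel. Since $P_k+P_k=P_{2k}$, we have
$Q-Q=P_{2k}-P_{2k}$.
\end{IEEEproof}

\subsection{Bounds on the Diameter}

Let $r(k,m)$ be the least Euclidean diameter of a $\DD(m)$ with maximal
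$k$-hop coverage. Like~\cite{BEMP10}, we bound it below by counting and
above by the construction of Bose and Chowla~\cite{BC}. To move that
construction into the plane we split each integer into two digits, a
device found in Ruiz and Trujillo~\cite[Theorem~2]{RT} and, for $B_2$
sequences, in the earlier work of Trujillo and of Cilleruelo cited
there. This removes the need for a coprime factorisation, an averaging
argument and an estimate for gaps between primes.

\begin{theorem}
\label{thm:diam}
Let $k\geq2$ be fixed. For every prime power $q\geq m$,
\[
\frac{m^k}{\sqrt{\pi}\,k!\,k}+o(m^k)\leq r(k,m)\leq\sqrt2\,q^k.
\]
\end{theorem}
\begin{IEEEproof}
Suppose that $D$ has diameter $r$ and maximal $k$-hop coverage, with
$m\geq2k$. The set $Q$ contains $\binom mk\binom{m-k}k$ tuples with $k$
entries $1$, $k$ entries $-1$ and all other entries $0$. Their images
under $\phi$ are distinct grid points within distance $kr$ of the
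origin. The unit squares centred at these points lie in a disc of radius
$kr+1$, so $\binom mk\binom{m-k}k\leq\pi(kr+1)^2$. This gives the lower
bound.

Let $\theta$ be a primitive element of $\mathrm{GF}(q^{2k})$, so that
$\theta$ has degree $2k$ over $\mathrm{GF}(q)$. Choose distinct
$s_1,\dotsc,s_m\in\mathrm{GF}(q)$, and write
\[
\theta+s_i=\theta^{x_i+q^ky_i}\quad\text{with }x_i,y_i\in[0,q^k-1].
\]
The dots $\vv_i=(x_i,y_i)$ are distinct, and form a set of diameter less
than $\sqrt2\,q^k$. For $\mathbf{c}\in P_{2k}$, the vector
$\phi(\mathbf{c})$ determines the value at $\theta$ of the polynomial
$\prod_i(T+s_i)^{c_i}$. Two monic polynomials of degree $2k$ over
$\mathrm{GF}(q)$ that agree at $\theta$ are equal, as their difference
has degree less than $2k$. So $\phi(\mathbf{c})$ determines the
polynomial, and hence $\mathbf{c}$. The upper bound now follows from
Theorem~\ref{thm:Bh}.
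\end{IEEEproof}

Taking $q$ to be the power of $2$ with $m\leq q<2m$, we get
\[
r(k,m)\leq\sqrt2\,(2m)^k<\tfrac12(16/\pi)^km^k,
\]
since $(8/\pi)^k>2\sqrt2$. Thus Theorem~\ref{thm:diam}
contains~\cite[Theorem~14]{BEMP10}, and putting
$m=\lfloor(\pi/16)(2r)^{1/k}\rfloor$ gives~\cite[Theorem~12]{BEMP10}. If
we allow ourselves the Prime Number Theorem, we may take $q\sim m$ and
obtain $r(k,m)\leq(\sqrt2+o(1))m^k$, with a leading constant that does
not depend on $k$.

\section{Conclusion and Open Problems}

The complete two-hop coverage of $\cB$ rests on two facts. The Welch
array supplies a first hop in any generic class modulo its periods, and
the five dots $\vo$, $\va$, $\vb$, $\vu$ and $\vu+\va+\vb$ supply a
second hop that corrects the error.

In the proof of Theorem~\ref{thm:complete} the second hop is drawn from
a list of bounded length, so an argument of this kind can reach only
$O(m^2)$ vectors with $m$ dots. The total two-hop coverage can have
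order $m^4$. The problem raised in~\cite{BEMP10} of completely covering
a much larger rectangle therefore calls for a different method. It would
also be good to know how the true leading constant for $r(k,m)$, if it
exists, behaves as $k$ grows.

\end{document}
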